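# The continuum limit of slow spot dynamics for reaction-diffusion systems on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the activator diffusivity $\varepsilon^2$ is small, the slow motion of a fixed number $N$ of spots for the Brusselator on the sphere is described by a differential algebraic equation (DAE) due to Trinh and Ward. We determine the behaviour of this DAE when $N$ grows with $1/\varepsilon$. We first show that it is an exact gradient flow, which rules out periodic and chaotic motion. We then prove that the spot density and spot strength obey a closed continuum system throughout the range $\log(1/\varepsilon)\lesssim N\ll\varepsilon^{-2}$. For $N\gg\log(1/\varepsilon)$ the spots screen one another, the system reduces to a local nonlinear diffusion equation, and the error estimate is uniform in time. The estimate holds for as long as the DAE remains admissible, and without this condition for a globally defined extension of it. Admissibility is proved to persist for $N$ up to nearly $\log^2(1/\varepsilon)$.

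## 1. Introduction

We study patterns with many localized spots for the Brusselator on the unit sphere $\mathbb S^2$,

$$
u_t=\varepsilon^2\Delta u+\varepsilon^2E-u+fu^2v,\qquad \tau v_t=\Delta v+\varepsilon^{-2}(u-u^2v), \tag{1.1}
$$

where $E>0$, $\tau>0$ and $0<f<1$. For $\varepsilon\ll1$ the activator concentrates in spots of width $O(\varepsilon)$. Each spot has a position $x_j$ and a strength $S_j$, which measures how much of the field $v$ it consumes. The number of spots is proportional to the feed rate $E$, and the sphere has room for $O(\varepsilon^{-2})$ of them. It is therefore natural to ask for a law of motion that remains useful when $N$ is large.

### 1.1 Extending from the finite-$N$ theory of Trinh and Ward

Building on the quasi-equilibria of Rozada, Ruuth and Ward [1], Trinh and Ward [2] used matched asymptotics to derive a DAE for the positions and strengths of a fixed number of spots. They simulated it for $N\le8$. They remarked that it did not appear to be a gradient flow, and asked whether irregular motion could occur for larger $N$.

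For fixed $N$, the strengths are equal to leading order in $\nu=1/\log(1/\varepsilon)$. For a nonuniform arrangement this approximation fails once $N$ is comparable to $1/\nu$. We show that the relevant parameters are then

$$
\Lambda=\log\frac{1}{\varepsilon\sqrt N},\qquad \kappa=\frac{2\Lambda}{N}. \tag{1.2}
$$

When $\Lambda\to\infty$ and $\kappa\to0$, the spot density $\rho$ obeys

$$
\rho_t=\varepsilon^2\Lambda\,\nabla\cdot\big(D(\rho)\nabla\rho\big), \tag{1.3}
$$

where $D$ is given explicitly by the mobility of a single spot. For $\kappa=O(1)$ the law is nonlocal.

Our results are theorems about the DAE. We take its formal derivation from (1.1) as given, and do not prove it.

The plan is as follows. In §2 we state three principal results. The continuum law is proved in §3. In §4 we establish the gradient structure and show that spots stay apart. Consequences for spot dynamics are given in §5, and open problems in §6. The lemmas are proved in the Appendix.

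### 1.2 Connections with other work on many spots and many charges

DAEs of the same type have been derived for fixed $N$ in planar domains [3], for other kinetics on the sphere [4], and on the torus [5]. In three dimensions, a gradient flow is obtained when differences in strength are neglected [6].

The closest work on large $N$ is that of Kolokolnikov and Wei [7, 8] and Kolokolnikov and Xie [9]. They formally derive effective densities for steady spike patterns in one dimension and for steady planar clusters. We know of no earlier evolution law for the density of two-dimensional spots, and of no error estimate.

Our proof uses the modulated energy method of Serfaty and Duerinckx [10, 11]. From that literature we take the smearing of charges at the interparticle scale and the stress-tensor estimate with additive error $O(N)$ [12]. We also take the idea of correcting the background density in a singular scaling [13, 14]. Coulomb flows whose weights obey a regular ODE are treated in [15], and flows with a prescribed screening length in [16].

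The present problem differs from these in two ways. The charges are fixed at each instant by a singular global constraint, and this constraint itself produces the screening. The mobility of each particle also depends on its charge. The static screening mechanism is the one familiar from perforated domains [17] and Ostwald ripening [18].

## 2. Three principal results for the dynamics of many spots

Let $\omega$ be the normalized area measure, $\langle h\rangle=\int h\,d\omega$ and $\|h\|^2=\langle h^2\rangle$. We write $d(x,y)$ for geodesic distance, $B(x,r)$ for a geodesic cap, and $d_{\min}$ for the least distance between two spots.

With $\sigma=\varepsilon^2t$ and $\bar S=2E/N$, the DAE of [2] is

$$
\frac{dx_j}{d\sigma}=m(S_j)\sum_{i\ne j}S_i\nabla_{x_j}\log|x_j-x_i|, \tag{2.1a}
$$

$$
\frac{S_j}{\nu}+\chi(S_j)-\sum_{i\ne j}S_i\log|x_j-x_i|=\lambda,\qquad \sum_jS_j=N\bar S. \tag{2.1b}
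$$

Here gradients are tangential and the unknown $\lambda$ is independent of $j$. The functions $\chi$ and $m=-2/\mathcal A$ come from the radial core problem in [2].

We fix $\bar S$ and a compact interval $J\subset(0,\infty)$ containing $\bar S$ in its interior. **We assume that $\chi$ and $m$ are smooth on $J$, with $m>0$.** The computations in [2] indicate that this holds for any $J$ below the self-replication threshold $\Sigma_2(f)$. Nothing else about the kinetics is used, so the results also apply to the Schnakenberg DAE of [2].

Put $M(S)=m(S)/S$, let $\Phi'=\chi$, and define

$$
W(x,S)=\sum_j\Big[\frac{S_j^2}{2\nu}+\Phi(S_j)\Big]-\frac12\sum_{i\ne j}S_iS_j\log|x_i-x_j|. \tag{2.2}
$$

**Principal Result 1 (Gradient structure).** *Let $N\ge2$.*

*(a) Along every $C^1$ solution of (2.1) with strengths in $J$,*

$$
\frac{dW}{d\sigma}=-\sum_j\frac{|dx_j/d\sigma|^2}{M(S_j)}. \tag{2.3}
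$$

*Hence the spots have no nonconstant periodic or recurrent motion. On any smooth branch $S(x)$ of (2.1b), put $W^*(x)=W(x,S(x))$. Then $dx_j/d\sigma=-M(S_j)\nabla_{x_j}W^*$. At an equilibrium the eigenvalues are real, and the number of positive ones is the Morse index of $W^*$.*

*(b) There are $c,C>0$ with the following property. Suppose that $d_{\min}(0)\ge2r_0$ with $r_0\le\frac14$, and that $\nu N(\log(1/r_0)+\log^2N)\le c$. Then (2.1) has a solution for all $\sigma\ge0$, with strengths in $J$ and $d_{\min}\ge r_0e^{-C\log^2N}$. If $\chi$ is analytic, this solution converges to a single equilibrium.*

The DAE loses its meaning when a spot splits, dies or overlaps another. To state a result that does not depend on the absence of such events, we extend it to all configurations.

Let $G$ be the integral operator with kernel $g(x,y)=-\log|x-y|+\log2-\frac12$. Then $-2\Delta Gh=h-\langle h\rangle$ and $\langle Gh\rangle=0$. Let $P_r$ denote averaging over caps of radius $r$. It is self-adjoint, commutes with rotations, and turns a measure into a density with respect to $\omega$.

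**Lemma 1 (Smeared kernel).** *For $0<r\le\frac14$, the kernel of $P_rGP_r$ differs by a bounded constant from a $C^2$ function $\ell_r$ of $d=d(x,y)$ with the following properties. It equals $-\log|x-y|$ for $d\ge2r$, it is nonincreasing in $r$, and*

$$
|\ell_r+\log\max(d,r)|\le C,\qquad |\nabla\ell_r|\le C/\max(d,r).
$$

Extend $M$ to a smooth positive function on $(0,\infty)$ that is constant outside a compact set. Extend $\chi$ smoothly so that it equals $-1/S$ near zero and vanishes for large $S$. Let $W_r$ be (2.2) with $-\log|x_i-x_j|$ replaced by $\ell_r(x_i,x_j)$. If $\mu=\sum_jS_j\delta_{x_j}$ has mass $N\bar S$, adding and subtracting the diagonal terms gives

$$
W_r=\sum_j\Big[\tfrac12\big(\nu^{-1}-\ell_r(0)\big)S_j^2+\Phi(S_j)\Big]+\|\nabla GP_r\mu\|^2+\text{const}. \tag{2.4}
$$

Take $a=a_0\varepsilon$, so that $\nu^{-1}-\ell_a(0)=\log a_0+O(1)$. For a large fixed $a_0$, (2.4) shows that $W_a$ is strictly convex in $S$ on the simplex $\{S_j>0,\ \sum S_j=N\bar S\}$. It is infinite on the boundary, so it has a unique minimizer $S(x)$, which is $C^1$ in $x$. The **completed DAE** is

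$$
S=S(x),\qquad dx_j/d\sigma=-M(S_j)\nabla_{x_j}W_a(x,S). \tag{2.5}
$$

Its solutions exist for all time.

We call a state **admissible** if every $S_j\in J$ and $d_{\min}\ge2a$. By strict convexity, (2.1) and (2.5) have exactly the same admissible solutions.

In the time $\theta=\Lambda\sigma$, the continuum system for the density $\rho$ and the strength $s$ is

$$
\rho_\theta+\nabla\cdot\big(\rho\,m(s)\nabla s\big)=0,\qquad -\kappa_*\Delta s+\rho s=\bar S,\qquad \rho|_{\theta=0}=\rho_0. \tag{2.6}
$$

We fix $\kappa_0>0$ and a smooth $\rho_0>0$ with $\langle\rho_0\rangle=1$, such that $\bar S/\rho_0$ takes values in the interior of $J$. For $\kappa_*=0$ we have $s=\bar S/\rho$, and (2.6) is (1.3) with $D(\rho)=s\,m(s)$.

**Lemma 2 (Continuum solutions).** *For $0\le\kappa_*\le\kappa_0$, (2.6) has a smooth solution on an interval $[0,T)$, with $T$ bounded below independently of $\kappa_*$. Uniformly in $\kappa_*$, the values of $s$ lie in a compact subset of the interior of $J$, and*

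$$
\beta(\theta)=\|\nabla s\|_{C^2}+\|s_\theta\|_{C^2}
$$

*is bounded and integrable on $[0,T)$. If $\kappa_*=0$, or if $\|\rho_0-1\|_{H^6}$ is small enough, then $T=\infty$ and $\rho\to1$ exponentially.*

Let $\eta=N^{-1/2}$ and fix $C_0\ge1$. Initial positions are **prepared** if $d_{\min}\ge\eta/C_0$ and the sphere can be partitioned into cells $\Omega_j\subset B(x_j,C_0\eta)$ with $\int_{\Omega_j}\rho_0\,d\omega=1/N$. For a suitable $C_0$, such positions exist for all large $N$. Indeed, by [19] there is an equal-measure partition whose cells contain, and are contained in, caps of radius comparable to $\eta$.

From now on, constants may depend on the fixed data, but never on $N$, $\varepsilon$ or time.

**Principal Result 2 (Continuum law).** *Let $(\rho,s)$ and $T$ be given by Lemma 2 in one of two cases:*

- *(I), the local law: $\kappa_*=0$, $T=\infty$ and $\delta^2=\Lambda^{-1}+\kappa$;*
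- *(II), the nonlocal law: $\kappa_*=\kappa\le\kappa_0$ and $\delta^2=\Lambda^{-1}$.*

*If $\Lambda>0$ and $\delta$ is sufficiently small, every solution of (2.5) with prepared initial positions satisfies*

$$
\sup_{\theta<T}\Big\{\mathcal W_1\Big(\frac1N\sum_j\delta_{x_j},\,\rho\omega\Big)^2+\frac1N\sum_j|S_j-s(x_j)|^2\Big\}
+\int_0^T\frac1N\sum_j\Big|\frac{dx_j}{d\theta}-m(s)\nabla s(x_j)\Big|^2d\theta\le C\delta^2, \tag{2.7}
$$

*where $\mathcal W_1$ is the Wasserstein distance. At each time, at most $CN\delta^2$ strengths lie outside $J$. The initial state is admissible, and the same bound holds for the original DAE (2.1) for as long as its solution remains admissible.*

Case (I) covers, for example, $N\sim\varepsilon^{-\alpha}$ for every $0<\alpha<2$, for all time and with no smallness assumption on $\rho_0-1$. The last term of (2.7) is a law of motion for the individual spots. In part of the range we can also control every spot.

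**Principal Result 3 (Persistence of admissibility).** *In case (II), suppose also that $\Lambda\ge C_1\sqrt N\log^2N$ with $C_1$ large enough. Then the solution is admissible, and so solves (2.1), on all of $[0,T)$. Moreover,*

$$
\max_j|S_j-s(x_j)|\le\frac{C\sqrt N\log^2N}{\Lambda},\qquad d_{\min}\ge e^{-C\log^2N}.
$$

This is the range $\Lambda\lesssim N\ll\Lambda^2/\log^4\Lambda$. It contains both $\kappa=O(1)$ and $\kappa\to0$.

## 3. Derivation of the continuum law

### 3.1 Plan of action

(Step 1) We split the interaction at the mean spacing $\eta$, and define an energy $\mathcal E$ that measures the distance from the continuum solution.

(Step 2) We differentiate $\mathcal E$. The main difficulty is a term linear in the strength errors and multiplied by the large factor $\Lambda$. The algebraic constraint converts it into a field term, which cancels because of (2.6).

(Step 3) We bound the initial energy and apply Gronwall's inequality.

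Throughout this section a dot denotes $d/d\theta$, a subscript $j$ on a function denotes its value at $x_j$, and $P=P_\eta$. We may assume that $\Lambda$ is large and $\Lambda\le CN$. In particular, $a\ll\eta\le C\delta$.

### 3.2 (Step 1) The modulated energy

By Lemma 1, the kernel $k=\ell_a-\ell_\eta$ is nonnegative and vanishes for $d\ge2\eta$. Put

$$
K_j=\sum_{i\ne j}S_ik(x_j,x_i),\qquad \nabla K_j=\sum_{i\ne j}S_i\nabla_{x_j}k(x_j,x_i).
$$

We have $\nu^{-1}-\ell_\eta(0)=\Lambda+\beta_0$ with $\beta_0=O(1)$. Setting $\Psi(S)=\Phi(S)+\beta_0S^2/2$, we obtain from (2.4)

$$
W_a=\sum_j\Big[\frac\Lambda2S_j^2+\Psi(S_j)+\frac12S_jK_j\Big]+\|\nabla GP\mu\|^2+\text{const}.
$$

Our choice of extension ensures that $\Psi\ge-C(1+S^2)$, $|S\Psi'|\le C(1+S^2)$ and $\Psi''\ge-C$.

Minimality in $S$ means that $\Lambda S_j+\Psi'(S_j)+K_j+(PGP\mu)_j$ has a common value $\lambda'$ for all $j$. Define

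$$
\tilde s=Ps,\qquad e_j=S_j-\tilde s_j,\qquad q=\bar S+\kappa\Delta s,\qquad z=GP\mu+\Lambda s-\lambda'.
$$

Since $N\kappa=2\Lambda$, the constraint and the field equation become

$$
\Lambda e_j+\Psi'(S_j)+K_j+(Pz)_j=0,\qquad -2\Delta z=P\mu-Nq. \tag{3.1}
$$

The modulated energy is

$$
\mathcal E=\frac\Lambda2\sum_je_j^2+\|\nabla z\|^2+\frac12\sum_jS_jK_j+\sum_j\Psi(S_j)+C_2N. \tag{3.2}
$$

For a suitable fixed $C_2$ it is coercive:

$$
\mathcal E\ge\frac\Lambda4\sum_je_j^2+\|\nabla z\|^2+\frac12\sum_jS_jK_j+N. \tag{3.3}
$$

In particular, $\sum_jS_j^2\le C\mathcal E$.

Expand the two squares in (3.2), using $2\langle\nabla GP\mu\cdot\nabla s\rangle=\sum_jS_j\tilde s_j-N\bar S\langle s\rangle$. The cross terms $\Lambda\sum_jS_j\tilde s_j$ cancel, and we find

$$
\mathcal E=W_a+\frac\Lambda2\sum_j\tilde s_j^{\,2}-\Lambda N\bar S\langle s\rangle+\Lambda^2\|\nabla s\|^2+\text{const}. \tag{3.4}
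$$

Thus $\mathcal E$ depends on the strengths only through $W_a$, which they minimize.

**Lemma 3 (Estimates by the modulated energy).** *Suppose that $\mathcal E\le N\Lambda$. Then, for any $C^1$ tangent field $w$ and $C^1$ function $\gamma$,*

$$
\sum_{i,j:\ d(x_i,x_j)\le4\eta}S_iS_j+\eta^2\|P\mu\|^2+\|z\|_{H^1}^2\le C\mathcal E, \tag{3.5a}
$$

$$
\Big|\sum_jS_jw_j\cdot\nabla K_j\Big|\le C\|w\|_{C^1}\mathcal E, \tag{3.5b}
$$

$$
\Big|\sum_jS_j(w\cdot\nabla Pz+\gamma Pz)_j-N\big\langle q(w\cdot\nabla z+\gamma z)\big\rangle\Big|\le C\big(\|w\|_{C^1}+\|\gamma\|_{C^1}\big)\mathcal E. \tag{3.5c}
$$

### 3.3 (Step 2) The evolution of the modulated energy

Introduce

$$
b=\tilde s\nabla\tilde s,\qquad w=M(\tilde s)b,\qquad \gamma=\frac{\tilde s_\theta+w\cdot\nabla\tilde s}{\tilde s}.
$$

Their $C^1$ norms are at most $C\beta$. Write $M_j=M(S_j)$. The equation of motion is $\dot x_j=M_j(b_j+y_j)$, where

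$$
y_j=-\Lambda^{-1}\nabla_{x_j}W_a-b_j=e_j(\nabla\tilde s)_j-\Lambda^{-1}S_j\big[(\nabla Pz)_j+\nabla K_j\big]. \tag{3.6}
$$

Differentiate (3.4). The terms containing $\dot S_j$ vanish by minimality, leaving

$$
\dot{\mathcal E}=-\Lambda\sum_jM_j(b_j+y_j)\cdot y_j+\Lambda\sum_j(\tilde s\tilde s_\theta)_j-\Lambda N\langle qs_\theta\rangle .
$$

We have $\sum_jS_j(\tilde s_\theta)_j=\langle s_\theta P\mu\rangle$ and $Nq_\theta=2\Lambda\Delta s_\theta$. By the field equation in (3.1), the last two terms therefore equal

$$
-\Lambda\sum_je_j(\tilde s_\theta)_j-N\langle zq_\theta\rangle .
$$

In the first sum, write $M_jb_j=w_j+(M_j-M(\tilde s_j))b_j$ and substitute (3.6) into $w_j\cdot y_j$. The terms that are explicitly linear in $e_j$ then combine to give $-\Lambda\sum_je_j\tilde s_j\gamma_j$.

Now use $\tilde s_j=S_j-e_j$ and the constraint in (3.1):

$$
-\Lambda\sum_je_j\tilde s_j\gamma_j=\Lambda\sum_j\gamma_je_j^2+\sum_j\gamma_jS_j\big[\Psi'(S_j)+K_j+(Pz)_j\big].
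$$

We arrive at the exact identity

$$
\dot{\mathcal E}+\Lambda\sum_jM_j|y_j|^2=I_1+I_2+I_3+I_4, \tag{3.7}
$$

where

$$
\begin{aligned}
I_1&=-\Lambda\sum_j\big(M_j-M(\tilde s_j)\big)\,b_j\cdot y_j, &
I_2&=\sum_j\gamma_j\big[\Lambda e_j^2+S_j\Psi'(S_j)+S_jK_j\big],\\
I_3&=\sum_jS_jw_j\cdot\nabla K_j, &
I_4&=\sum_jS_j(w\cdot\nabla Pz+\gamma Pz)_j-N\langle zq_\theta\rangle .
\end{aligned}
$$

Suppose that $\mathcal E\le N\Lambda$. Since $M$ is Lipschitz and bounded below, Young's inequality gives

$$
|I_1|\le\frac\Lambda2\sum_jM_j|y_j|^2+C\beta\mathcal E.
$$

By (3.3) and (3.5b), $|I_2|+|I_3|\le C\beta\mathcal E$. By (3.5c) and an integration by parts,

$$
I_4=-N\langle zR\rangle+O(\beta\mathcal E),\qquad R=q_\theta+\nabla\cdot(qw)-\gamma q.
$$

The continuum system makes $R$ small. If we replace $q$ by $\rho s$, and $\tilde s$ by $s$ in $w$ and $\gamma$, then $R$ becomes

$$
s\big[\rho_\theta+\nabla\cdot(\rho\,m(s)\nabla s)\big]=0.
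$$

The errors made in these replacements are controlled by

$$
q-\rho s=(\kappa-\kappa_*)\Delta s,\qquad \|\tilde s-s\|_{C^2}+\|\tilde s_\theta-s_\theta\|_{C^0}\le C\eta\beta .
$$

Hence $\|R\|\le C\beta(\eta+|\kappa-\kappa_*|)$.

In both cases of Principal Result 2,

$$
N^2(\eta+|\kappa-\kappa_*|)^2\le CN\Lambda\delta^2. \tag{3.8}
$$

Using (3.5a) to bound $\|z\|$, we conclude that

$$
\dot{\mathcal E}+c\Lambda\sum_j|y_j|^2\le C\beta(\theta)\big(\mathcal E+N\Lambda\delta^2\big)\qquad\text{while }\mathcal E\le N\Lambda . \tag{3.9}
$$

### 3.4 (Step 3) Initial data and convergence

**Lemma 4 (Prepared data).** *For prepared positions, $\mathcal E(0)\le CN\Lambda\delta^2$ and $\max_j|e_j(0)|\le C(\Lambda^{-1/3}+|\kappa-\kappa_*|)$.*

The second bound shows that the initial state is admissible. Since $\beta$ is integrable, (3.9) and Gronwall's inequality give

$$
\sup_{\theta<T}\mathcal E+\Lambda\int_0^T\sum_j|y_j|^2\,d\theta\le CN\Lambda\delta^2 . \tag{3.10}
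$$

For small $\delta$ the right side is less than $N\Lambda$, so the restriction in (3.9) is never violated.

The strength estimate in (2.7) follows from (3.3). Chebyshev's inequality then bounds the number of strengths outside $J$.

The velocity estimate follows from

$$
\dot x_j-w_j=M_jy_j+\big(M_j-M(\tilde s_j)\big)b_j,\qquad |w-m(s)\nabla s|\le C\eta\beta,
$$

together with the integrability of $\beta^2$.

For the density, let $\varphi$ be 1-Lipschitz with mean zero, and put $\psi=\varphi/s$. Replacing $s_j$ by $S_j$ and $\psi$ by $P\psi$, and then using (3.1), we get

$$
\frac1N\sum_j\varphi_j=\frac1N\langle\psi P\mu\rangle+O(\delta)=\langle\psi q\rangle+\frac2N\langle\nabla\psi\cdot\nabla z\rangle+O(\delta)=\langle\varphi\rho\rangle+O(\delta).
$$

Kantorovich duality completes the proof of Principal Result 2. ∎

## 4. Global dynamics: gradient structure and separation

### 4.1 The gradient structure

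Differentiating (2.2) shows that (2.1) is precisely

$$
\frac{dx_j}{d\sigma}=-M(S_j)\nabla_{x_j}W,\qquad \frac{\partial W}{\partial S_j}=\lambda,\qquad \sum_jS_j=N\bar S.
$$

The variation of the strengths contributes $\lambda\sum_jdS_j=0$ to $dW$. This proves (2.3), and also that $\nabla_{x_j}W^*=\nabla_{x_j}W$ on a smooth branch.

At an equilibrium the Jacobian is $-\mathsf M\,\mathrm{Hess}\,W^*$, where $\mathsf M$ is positive and diagonal. It is similar to the symmetric matrix $-\mathsf M^{1/2}(\mathrm{Hess}\,W^*)\mathsf M^{1/2}$. Sylvester's law of inertia then gives Principal Result 1(a).

### 4.2 Spots stay apart

The decrease of the energy alone would allow exponentially small separations when $N$ is large. We need the following sharper bound.

**Lemma 5 (Separation).** *There is $C_*>0$ with the following property. Let $r_0\le\frac14$, put $r_1=r_0e^{-C_*\log^2N}$, and suppose that $a\le r_1$. If a solution is admissible on a time interval and $d_{\min}\ge2r_0$ at its start, then $d_{\min}\ge2r_1$ throughout that interval.*

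*Proof of Principal Result 1(b).* Consider the solution of (2.5). For small $c$, the hypothesis implies $2a\le r_1$.

While $d_{\min}\ge r_1$, the constraint shows that $S_j/\nu+\chi(S_j)$ varies with $j$ by at most $CN\log(1/r_1)$. Hence $|S_j-\bar S|\le C\nu N\log(1/r_1)\le Cc$, and the state is admissible. Lemma 5 improves the bound to $d_{\min}\ge2r_1$. By continuity, these estimates hold for all time.

If $\chi$ is analytic, then $W^*$ is analytic near the closure of the orbit. We also have $-dW^*/d\sigma\ge c'|\nabla W^*|\,|dx/d\sigma|$ with $c'>0$. The Łojasiewicz gradient inequality implies that the orbit has finite length and converges to a critical point [20]. ∎

*Proof of Principal Result 3.* In case (II), (3.10) gives $\mathcal E\le CN$. Take $r_0=\eta/(2C_0)$. Then $2a\le r_1$, because $a=a_0\eta e^{-\Lambda}$ and $\Lambda\gg\log^2N$.

For any point $x$,

$$
Pz(x)-\langle z\rangle=2\langle\nabla z\cdot\nabla GP\delta_x\rangle,\qquad 2\|\nabla GP\delta_x\|^2=\ell_\eta(0)+O(1).
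$$

By (3.5a), it follows that $|Pz|\le C\sqrt{N\log N}$.

The same estimate (3.5a) gives $\mu(B(x_j,2\eta))\le C\sqrt N$. While $d_{\min}\ge r_1$ we have $k(x_i,x_j)\le C\log^2N$ for $i\ne j$, and so $K_j\le C\sqrt N\log^2N$.

The function $\Lambda S+\Psi'(S)$ has derivative at least $\Lambda/2$. The constraint in (3.1) therefore yields $|e_j|\le C\sqrt N\log^2N/\Lambda$. For large $C_1$ the state is admissible, and Lemma 5 gives $d_{\min}\ge2r_1$. By continuity, the estimates hold on all of $[0,T)$. ∎

## 5. Some consequences for spot dynamics

Linearize (2.6), with $\kappa_*=\kappa$, about $\rho=1$ and $s=\bar S$. A spherical harmonic of degree $l\ge1$ decays in the time $\sigma$ at the rate

$$
\bar S\,m(\bar S)\,\frac{\Lambda\,l(l+1)}{1+2\Lambda\,l(l+1)/N}. \tag{5.1}
$$

If the strengths are frozen at $\bar S$, as in the leading-order theory in $\nu$, the mean-field rate is $N\bar Sm(\bar S)/2$ for every $l$. This overestimates (5.1) by the factor $1+1/(\kappa l(l+1))$, which is unbounded as $\kappa\to0$. For $N\gg\Lambda$, large-scale inhomogeneities relax in a time $t\sim1/(\varepsilon^2\Lambda)$, and not $1/(\varepsilon^2N)$.

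In the local regime, $s=\bar S/\rho$ satisfies a maximum principle. The continuum strength therefore cannot cross the self-replication threshold if it starts below it. A dynamically triggered splitting of the kind predicted in [2] for seven spots has no macroscopic counterpart here: in the completed DAE, the fraction of spots above the threshold is $O(\delta^2)$ at every time.

## 6. Discussion

We have shown that the DAE of [2] is a gradient flow, and that for many spots it reduces to the continuum law (2.6), with the error bound (2.7).

There is a formal reason to expect the DAE to remain an accurate model of (1.1) in this regime. Its derivation neglects the term $\varepsilon^2E^2v$ in the outer equation. With $E\sim N$ and $v\sim\Lambda$, this term is smaller than the feed $E$ by the factor $\varepsilon^2N\Lambda=\Lambda e^{-2\Lambda}$. This is only a consistency check.

### 6.1 Open problems

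*Exceptional spots.* Outside the range of Principal Result 3, we have not excluded that a few spots become inadmissible. We also have no uniform lower bound on the time at which this could first happen. After that time, (2.7) describes the completed DAE, whose rule for these spots is artificial. Removing this restriction seems to require a version of (3.9) localized to the screening length $\sqrt{\Lambda/N}$.

*The nonlocal law.* For $\kappa_*>0$ we proved global regularity of (2.6) only near the uniform state. Large data remain open.

*The full system.* A proof that (1.1) follows (2.6) would require stability estimates for spot patterns that are uniform in $N$.

## Appendix A. Proofs of the lemmas

### A.1 Proof of Lemma 1 (Smeared kernel)

We have $\Delta g(\cdot,y)\le\frac12$, with equality away from $y$. If $\Delta h\le\frac12$, the divergence theorem shows that the mean of $h$ over the circle of radius $r$ about a point has derivative at most $\frac12\tan(r/2)$.

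Let $\alpha_r\asymp r^2$ be the mean of $-\log\cos(d/2)$ over a cap of radius $r$, where $d$ is the distance to its centre. Then $P_rh(x)-\alpha_r$ is nonincreasing in $r$. It equals $h(x)$ if $\Delta h=\frac12$ on $B(x,r)$.

Apply this twice, noting that $P_r$ preserves the inequality $\Delta h\le\frac12$. The function

$$
\ell_r=P_rP_rg-2\alpha_r-\log2+\tfrac12
$$

is then nonincreasing in $r$ and equals $-\log|x-y|$ for $d\ge2r$.

For $d\le2r$, the bounds follow by averaging $\log(1/d)$ and $1/d$ over caps of radius $r$. Finally, $\Delta\ell_r$ is an affine function of the overlap area of two caps. This is Lipschitz, so $\ell_r\in C^2$. ∎

### A.2 Proof of Lemma 2 (Continuum solutions)

For $\kappa_*=0$, the function $h=\int^sM$ satisfies $h_\theta=s^2M(s)\Delta h$. The maximum principle keeps $s$ between its initial extremes, so the equation is uniformly parabolic. The Krylov–Safonov and Schauder estimates give a global solution with bounded derivatives [21]. The Harnack inequality gives exponential decay of its oscillation, and hence of its derivatives. Conservation of $\langle\rho\rangle$ identifies the limit.

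Now let $\kappa_*>0$, and write $w=m(s)\nabla s$. The map $\rho\mapsto w$ gains a derivative. The usual iteration for transport equations therefore gives a smooth solution, which continues while $\|\rho\|_{H^6}$ and $1/\rho$ are bounded. We need estimates that are uniform in $\kappa_*$.

Let $\rho_\alpha$ and $s_\alpha$ denote derivatives along $|\alpha|$ infinitesimal rotations, which commute with $\Delta$. Summing over $1\le|\alpha|\le6$, put

$$
\mathsf H^2=\sum\|\rho_\alpha\|^2,\qquad \mathsf D^2=\sum\big(\|\nabla s_\alpha\|^2+\kappa_*\|\Delta s_\alpha\|^2\big).
$$

In this proof, constants may depend on upper bounds for $\mathsf H$ and $1/\rho$.

The maximum principle gives $\bar S/\max\rho\le s\le\bar S/\min\rho$. Also, $(\rho-\kappa_*\Delta)^{-1}$ is uniformly bounded on $L^2$ and $L^\infty$. Differentiating the elliptic equation gives

$$
s\rho_\alpha=\kappa_*\Delta s_\alpha-\rho s_\alpha+c_\alpha. \tag{A.1}
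$$

Here $c_\alpha$ is a sum of products of a derivative of $\rho$ and a derivative of $s$, each of order at least one, with total order $|\alpha|$. Induction on $|\alpha|$ and the Sobolev product rule give

$$
\|\nabla s\|_{H^5}\le C\mathsf H,\qquad \|c_\alpha\|_{H^1}\le C\mathsf H\|\nabla s\|_{H^5}.
$$

We also have $\|\nabla s\|_{H^6}\le C\mathsf D$, and then (A.1) gives $\mathsf H\le C\mathsf D$.

The transport equation is $\rho_\theta+w\cdot\nabla\rho+\rho m\Delta s+\rho m'|\nabla s|^2=0$. Differentiating it and using the same product rule gives

$$
(\partial_\theta+w\cdot\nabla)\rho_\alpha+\rho m(s)\Delta s_\alpha=F_\alpha,\qquad \|F_\alpha\|\le C\mathsf H\mathsf D .
$$

Multiply by $\rho_\alpha$ and integrate. By (A.1), the term containing $\Delta s_\alpha$ becomes

$$
\big\langle\rho M(s)\,\Delta s_\alpha\,(\kappa_*\Delta s_\alpha-\rho s_\alpha+c_\alpha)\big\rangle\ge c\big(\kappa_*\|\Delta s_\alpha\|^2+\|\nabla s_\alpha\|^2\big)-C\mathsf H^2\mathsf D,
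$$

where we integrated the last two terms by parts. Since $|\nabla\cdot w|\le C\mathsf H$, summing over $\alpha$ and applying Young's inequality gives

$$
\frac{d}{d\theta}\mathsf H^2+c\mathsf D^2\le C\mathsf H^4 .
$$

The bound on $\nabla\cdot w$ also controls $1/\rho$ along characteristics. We obtain a lifespan independent of $\kappa_*$. If $\mathsf H(0)$ is small, then $\mathsf H\le C\mathsf D$ gives exponential decay for all time.

Finally, $(\rho-\kappa_*\Delta)s_\theta=-s\rho_\theta$ and $\|\rho_\theta\|_{H^4}\le C\mathsf H$. Hence $\beta\le C\mathsf H$. Decreasing $T$ if necessary, in the case of large data, keeps $s$ in a compact subset of the interior of $J$. ∎

### A.3 Proof of Lemma 3 (Estimates by the modulated energy)

*Proof of (3.5a).* By Lemma 1, $k\ge1$ for $d\le c\eta$. Partition the sphere into cells of diameter at most $c\eta$, each lying within distance $4\eta$ of a bounded number of others. Then

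$$
\sum_{d(x_i,x_j)\le4\eta}S_iS_j\le C\sum_{\text{cells}}\mu(\text{cell})^2\le C\sum_j(S_j^2+S_jK_j)\le C\mathcal E .
$$

The same sum bounds $\eta^2\|P\mu\|^2$ up to a constant.

It remains to bound $\langle z\rangle$. Multiply the constraint in (3.1) by $S_j$ and sum. Using (3.3) and $\mathcal E\le N\Lambda$, we get $|\langle zP\mu\rangle|\le C\sqrt{N\Lambda\mathcal E}$. The field equation gives

$$
\langle zP\mu\rangle=N\bar S\langle z\rangle-2\Lambda\langle\nabla z\cdot\nabla s\rangle+2\|\nabla z\|^2 .
$$

Since $\Lambda\le CN$, it follows that $|\langle z\rangle|\le C\sqrt{\mathcal E}$.

*Proof of (3.5b).* Regard $k$ as a function of the chord $|x_i-x_j|$, and symmetrize in $i$ and $j$. The sum becomes

$$
\frac12\sum_{i\ne j}S_iS_j\,k'(|x_i-x_j|)\,\frac{(w_i-w_j)\cdot(x_i-x_j)}{|x_i-x_j|}.
$$

Only pairs within distance $2\eta$ contribute, and $|k'(r)|\le C/r$. The claim follows from (3.5a).

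*Proof of (3.5c).* For fixed $x$, the rotation field $Y(x')=(x\times w(x))\times x'$ equals $w$ at $x$. It differs from $w$ by at most $C\eta\|w\|_{C^1}$ on $B(x,\eta)$. Since $P$ commutes with rotations, $w\cdot\nabla Pz(x)=P(Y\cdot\nabla z)(x)$.

Put $\zeta=w\cdot\nabla z+\gamma z$ and $B_1=\|w\|_{C^1}+\|\gamma\|_{C^1}$. Then

$$
|w\cdot\nabla Pz+\gamma Pz-P\zeta|\le C\eta B_1\,P(|\nabla z|+|z|).
$$

Integrated against $\mu$, this error is at most $CB_1\eta\|P\mu\|\,\|z\|_{H^1}\le CB_1\mathcal E$.

What remains is $\langle\zeta(P\mu-Nq)\rangle=2\langle\nabla\zeta\cdot\nabla z\rangle$. Since $z\in H^2$, an integration by parts shows that this equals

$$
\big\langle2\nabla z\cdot(\nabla w)\nabla z+(2\gamma-\nabla\cdot w)|\nabla z|^2+2z\nabla\gamma\cdot\nabla z\big\rangle .
$$

This is also at most $CB_1\mathcal E$ in absolute value. ∎

### A.4 Proof of Lemma 4 (Prepared data)

The caps $B(x_j,C_0\eta)$ have bounded overlap. The Poincaré inequality on each of them gives the quadrature estimate

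$$
\Big|\sum_j\psi_j(P\varphi)_j-N\langle\psi\varphi\rho_0\rangle\Big|\le CN\eta\,\|\psi\|_{C^1}\|\varphi\|_{W^{1,1}}. \tag{A.2}
$$

*The energy.* By (3.4), it suffices to bound (3.2) for one trial set of strengths. Take $S_j=\tilde s_j+h$, with the constant $h$ chosen so that the sum is $N\bar S$. Since $\langle\rho s\rangle=\bar S$, (A.2) gives $h=O(\eta)$.

The spots are separated by $\eta/C_0$, so $K_j=O(1)$. Thus every term of (3.2) other than $\|\nabla z\|^2$ is $O(N)$. Testing the field equation with $z-\langle z\rangle$ and using (A.2) gives $\|\nabla z\|\le CN(\eta+|\kappa-\kappa_*|)$. Now apply (3.8).

*The individual strengths.* Return to the minimizing strengths. Put $Z=\max|z|$, $r=\eta\Lambda^{1/3}$ and $\delta_1=\Lambda^{-1/3}+|\kappa-\kappa_*|$.

Since $K_j\ge0$, the constraint gives $S_j\le C(1+Z/\Lambda)$. Separation then gives

$$
K_j+N^{-1}\|\Delta z\|_\infty\le C(1+Z/\Lambda). \tag{A.3}
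$$

Suppose first that $z(x_*)=Z$, and put $\varphi=g(x_*,\cdot)-P_rg(x_*,\cdot)+\alpha_r$. By §A.1, $\varphi$ is nonnegative and supported in $B(x_*,r)$, with $\langle\varphi\rangle=\alpha_r\asymp r^2$ and $\|\varphi\|_{W^{1,1}}\le Cr$. Moreover,

$$
\langle\varphi(P\mu-Nq)\rangle=z(x_*)-P_rz(x_*)\ge0 .
$$

Applying (A.2) with $\psi=\tilde s$ and with $\psi=1$, we find

$$
\sum_je_j(P\varphi)_j\ge-CNr^2\delta_1,\qquad \sum_j(P\varphi)_j\asymp Nr^2 .
$$

Hence some $x_j$ within distance $2r$ of $x_*$ has $e_j\ge-C\delta_1$. At that spot the constraint gives $(Pz)_j\le C\Lambda\delta_1$.

If instead $z(x_*)=-Z$, the same argument gives a spot with $-(Pz)_j\le C\Lambda\delta_1+K_j$. In either case,

$$
Z\le C\Lambda\delta_1+C(1+Z/\Lambda)+3r\|\nabla z\|_\infty .
$$

Use the elliptic estimate $\|\nabla z\|_\infty\le C(Z/r'+r'\|\Delta z\|_\infty)$, with $r'$ a large fixed multiple of $r$. By (A.3), the last term above is at most $Z/2+C\Lambda^{2/3}(1+Z/\Lambda)$. Therefore $Z\le C\Lambda\delta_1$, and the constraint gives $|e_j|\le C\delta_1$ for every $j$. ∎

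### A.5 Proof of Lemma 5 (Separation)

*A close pair produces a large force.* Let

$$
V_j=\sum_{i\ne j}S_i\frac{x_j-x_i}{|x_j-x_i|^2}\in\mathbb R^3.
$$

We use the three-point identity of Melnikov [22]. For a triangle with sides $l_1,l_2,l_3$, the cosine rule and Heron's formula give

$$
\sum_{\text{cyclic}}\frac{(x_1-x_2)\cdot(x_1-x_3)}{|x_1-x_2|^2|x_1-x_3|^2}=\frac{8\,(\text{area})^2}{(l_1l_2l_3)^2}\ge0 .
$$

Expanding the squares therefore gives $\sum_jS_j|V_j|^2\ge\sum_{i\ne j}S_jS_i^2|x_i-x_j|^{-2}$.

The normal component of $V_j$ is $\frac12\sum_{i\ne j}S_i$, and its tangential part is $-\nabla_{x_j}W^*/S_j$. Along an admissible solution it follows that

$$
|\nabla W^*|^2\ge c\,d_{\min}^{-2}-CN^3. \tag{A.4}
$$

*An energy for close pairs.* For $a\le r\le r_0$, let $W_r^*(x)$ be the minimum of $W_r(x,S)$ over $S\in J^N$ with $\sum S_j=N\bar S$. By Lemma 1 it is Lipschitz, with constant $CN^{3/2}/r$. Put

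$$
Q_r=W^*-W_r^*,\qquad \Sigma_r=\sum_{i\ne j}(\ell_a-\ell_r)(x_i,x_j).
$$

Using each minimizer as a trial state for the other problem shows that $c\Sigma_r\le Q_r\le C\Sigma_r$ along the solution. For almost every time,

$$
\frac{dQ_r}{d\sigma}\le-c|\nabla W^*|^2+CN^{3/2}r^{-1}|\nabla W^*| .
$$

By (A.4), there is a fixed $p_0$ such that $Q_r$ is nonincreasing while $d_{\min}\le rN^{-p_0}$.

*Iteration over scales.* Let $\Pi(r)$ be the largest number, over the time interval, of ordered pairs at distance less than $2r$. At any time with $d_{\min}\ge rN^{-p_0}$, including the initial time, Lemma 1 gives $\Sigma_r\le C\,\Pi(r)\log N$. At any other time, $Q_r$ is at most its value at the last such time. Hence

$$
\Sigma_r\le C\,\Pi(r)\log N\qquad\text{at all times.}
$$

If $rN^{-p}\ge a$, each pair at distance less than $2rN^{-p}$ contributes at least $p\log N-C$ to $\Sigma_r$. For a large fixed $p$, we conclude that

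$$
\Pi(rN^{-p})\le\tfrac12\Pi(r).
$$

Start from $\Pi(r_0)<N^2$ and iterate $n=\lceil2\log_2N\rceil$ times. This gives $\Pi(r_0N^{-pn})=0$. The lemma follows on choosing $C_*$ so that $r_1\le r_0N^{-pn}$. ∎
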